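\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{notation}{Notation}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\renewcommand{\bar}{\overline}

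\title[Triply branched covers of the line]{Triply branched covers of the line and monogenic alternating fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each $n\ge5$, we construct a degree $n$ cover $\Proj^1\to\Proj^1$ over $\QQ$ with monodromy group $A_n$, whose branch points have degree at most $4$ and which has, over every $\QQ_p$, a fibre defining a maximal order. We obtain it by approximating explicit, highly ramified $p$-adic covers. We deduce that there are infinitely many monogenic number fields of degree $n$ with Galois group $A_n$. For even $n$, this deduction uses the recent theorem on squarefree values of quartic polynomials.
\end{abstract}

\maketitle

\section{Introduction}

A number field $K$ is \textit{monogenic} if $\OO_K=\ZZ[\theta]$ for some $\theta$. For a transitive subgroup $G\le S_n$, we call $K$ a \textit{$G$-field} if it has degree $n$ and the Galois group of its normal closure acts as $G$ on the embeddings of $K$. It is an open problem to decide for which $G$ there are infinitely many monogenic $G$-fields (see \cite[\S1]{Koenig}).

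The answer depends on $G$. Gras \cite{Gras} showed that a cyclic field of prime degree at least $5$ is monogenic only if it is the maximal real subfield of a cyclotomic field. At the other extreme, Kedlaya \cite{Kedlaya} constructed infinitely many monic irreducible polynomials of each degree with squarefree discriminant, and these define monogenic $S_n$-fields. Bhargava, Shankar and Wang \cite{BSW} later showed that there are $\gg X^{1/2+1/n}$ monogenic $S_n$-fields of absolute discriminant at most $X$.

Between these extremes, infinite families are known for various groups, including $A_3$ \cite{Shanks}, $A_4$ \cite{Spearman}, $\mathrm{PSL}_2(\FF_5)$ in degree $6$ \cite{SWW} and $\mathrm{PSL}_2(\FF_7)$ in degree $7$ \cite{LSY}. The work closest to ours is that of K\"onig \cite{Koenig}, who gave a criterion for specialisations of a family of polynomials to be monogenic and applied it to several further groups. To our knowledge, no earlier result covers all the alternating groups.

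There is no shortage of $A_n$-fields: families were constructed by Hilbert \cite{Hilbert} and Mestre \cite{Mestre}, lower bounds for their number are proved in \cite{LLT}, and Scavia, Tschinkel and Zhang \cite{STZ} have recently solved Noether's problem for $A_n$. The difficulty lies in controlling the ring of integers. The discriminant is a square, so it cannot certify maximality by being squarefree, and every prime dividing it might divide the index. In this article we overcome this difficulty in every degree.

\subsection{Approximation results}

Like Mestre, we use rational functions whose derivative is a constant multiple of a square. We need such a function to have branch points of small degree, so that we can sieve, and to have a suitable fibre at every prime.

\begin{notation}
Throughout, $n\ge5$. We put $k=2$ if $n$ is odd and $k=3$ if $n$ is even, and write
\[ e=n-k=2a+1,\qquad a\ge1. \]
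We let $D$ be the squarefree integer with $(-1)^ae\in D\cdot\QQ^{\times2}$. Thus $D\mid e$ and $D\equiv1\pmod 4$.

A monic $G\in\QQ_p[x]$ is \textit{$p$-maximal} if it is separable, lies in $\ZZ_p[x]$, and $\ZZ_p[x]/(G)$ is the maximal order of $\QQ_p[x]/(G)$. It is \textit{admissible} if $\lambda^{-\deg G}G(\lambda x+\mu)$ is $p$-maximal for some $\lambda\in\QQ_p^\times$ and $\mu\in\QQ_p$. A bar over a polynomial denotes reduction modulo $p$.
\end{notation}

\begin{theorem}[{= Theorem \ref{thm:main}}]\label{thm:intro_main}
There exist monic $H,R,F\in\ZZ[1/n!][x]$ of degrees $k$, $a+k$ and $n$, with $H$ separable and coprime to $R$, such that
\begin{enumerate}
\item $F'H-FH'=eR^2$;
\item $S(t)=\prod_{R(\rho)=0}\bigl(t-F(\rho)/H(\rho)\bigr)$ is separable, and its irreducible factors over $\QQ$ have degree at most $k+1$;
\item $F-tH$ has Galois group $A_n$ over $\QQ(t)$.
\end{enumerate}
Moreover, for each prime $p\le n$ there is $t\in\QQ_p$ such that $F-tH$ is admissible, and for each prime $p>n$ there is $t\in\ZZ_p$ such that $F-tH$ is separable modulo $p$.
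\end{theorem}

Once $H$ is fixed, we obtain $F$ by imposing $k$ linear conditions on $R$. Following Kedlaya \cite{Kedlaya}, we choose rational critical points subject to $p$-adic constraints; a last factor of $R$, of degree $k+1$, is reserved for solving the linear conditions. This factor has one more coefficient than there are conditions, so the system degenerates only in codimension two, and Ekedahl's sieve \cite{Ekedahl} gives a solution that is integral at all large primes. At small primes, the denominators introduced by integrating $(R/H)^2$ are a further obstacle. There we approximate the covers given by the next result, in which all but a few of the finite critical points coincide.

\begin{proposition}[{see Proposition \ref{prop:local}}]
For every prime $p$, there exist monic $H,R,F\in\QQ_p[x]$ of degrees $k$, $a+k$ and $n$ such that $F$ is $p$-maximal and
\[ F'H-FH'=eR^2,\qquad x^{a-1}\mid R,\qquad \disc H\in D\cdot\QQ_p^{\times2}. \]
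\end{proposition}

\subsection{Application to monogenic fields}

To pass from Theorem \ref{thm:intro_main} to number fields, we use the following result. It is classical in degree at most $2$ \cite{Ricci}, is due to Hooley \cite{Hooley} in degree $3$, and is proved in the recent preprint \cite{Quartic} in degree $4$.

\begin{theorem}\label{thm:sieve}
Let $P\in\ZZ[u]$ be irreducible of degree at most $4$, and let $\omega(p)$ be the number of its roots in $\ZZ/p^2\ZZ$. If $\omega(p)<p^2$ for all primes $p$, then the positive integers $u$ with $P(u)$ squarefree have density $\prod_p\bigl(1-\omega(p)/p^2\bigr)$.
\end{theorem}

\begin{corollary}\label{cor:monogenic}
For every $n\ge5$, there are infinitely many monogenic $A_n$-fields. More precisely, for large $X$ there are $\gg_n X^{1/(n+k-1)}$ monogenic $A_n$-fields of discriminant at most $X$ in which every ramified prime $p>n$ has inertia group generated by a $3$-cycle.
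\end{corollary}

\begin{proof}
Take $H,R,F,S$ as in Theorem \ref{thm:intro_main} and write $F_t=F-tH$. By Lemma \ref{lem:disc}, $\disc F_t$ is a non-zero constant multiple of $S(t)^2$. Let $\Sigma$ be a finite set of primes, containing those up to $8n$, outside which $S$ is integral and both $\disc S$ and $\Res(R,H)$ are units.

We claim that, if $p\notin\Sigma$, $t\in\ZZ_p$ and $p^2\nmid S(t)$, then $F_t$ is $p$-maximal. Otherwise, by Lemma \ref{lem:maximal}, $F_t\in\mm^2$ for a maximal ideal $\mm\ni p$ of $\ZZ_p[x]$. Then $eR^2=F_t'H-F_tH'\in\mm$, so $R\in\mm$. The ring $\ZZ_p[x]/(R,F_t)$ therefore surjects onto $\ZZ_p[x]/(R,\mm^2)$, which has length at least $2$ because $\mm/\mm^2$ is two-dimensional. Hence $p^2$ divides $\Res(R,F_t)=\pm\Res(R,H)S(t)$, proving the claim.

The conditions in the last sentence of Theorem \ref{thm:intro_main} are open in $t$. By strong approximation, some $t_0\in\QQ$ that is integral outside $\Sigma$ satisfies them at all $p\in\Sigma$. Put $t=t_0+\delta u$ with $u\in\ZZ$, where $\delta$ is a large power of $\prod_{p\in\Sigma}p$. These $t$ satisfy the same conditions, and for $p\le n$ the substitution $x\mapsto\lambda_px+\mu_p$ making $F_t$ $p$-maximal may be taken independent of $u$.

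For each monic irreducible factor $S_i$ of $S$, let $P_i(u)$ be $S_i(t_0+\delta u)$ divided by the $\Sigma$-part of the non-zero number $S_i(t_0)$. For $\delta$ sufficiently divisible, $P_i$ lies in $\ZZ[u]$ and has no root modulo any $p\in\Sigma$. For $p\notin\Sigma$, it has at most $4$ roots modulo $p^2$. By Theorem \ref{thm:sieve}, the $u$ for which $P_i(u)$ is not squarefree have density at most $\sum_{p>8n}4/p^2\le1/(2n)$. There are at most $n$ factors, so all the $P_i(u)$ are squarefree for a set of $u$ of lower density at least $1/2$. By Hilbert's irreducibility theorem \cite[\S3.4]{Serre}, after discarding a set of density zero we may also assume that $F_t$ has Galois group $A_n$.

Fix such a $u$, let $\theta$ be a root of $F_t$ and put $K=\QQ(\theta)$. Set $\lambda=\prod_{p\le n}p^{v_p(\lambda_p)}$, and choose $\mu\in\ZZ[1/n!]$ with $\mu-\mu_p\in\lambda_p\ZZ_p$ for all $p\le n$. Then $(\theta-\mu)/\lambda$ generates $\OO_K\otimes\ZZ_p$ for $p\le n$. It does so for $p>n$ too, because there $F_t$ is $p$-maximal, $\lambda$ is a unit and $\mu$ is integral. Thus $K$ is monogenic, with discriminant $\lambda^{-n(n-1)}\disc F_t$. This is a polynomial in $u$ of degree $2(a+k)=n+k-1$, which gives the stated count.

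Finally, let $p>n$ ramify in $K$. Then $p\notin\Sigma$, so $p$ divides only one of the $P_i(u)$, and $v_p(\disc K)=2$. The ramification indices above $p$ are the multiplicities of the roots of $\bar F_t$. A root of multiplicity $j>1$ is a root of $\bar R$, hence not of $\bar H$, and so has multiplicity $j-1$ in $\bar R^2$. Therefore $j$ is odd. As the ramification is tame, the numbers $j-1$ sum to $2$, and inertia is generated by a $3$-cycle.
\end{proof}

\begin{remark}
Together with \cite{Shanks,Spearman}, this gives infinitely many monogenic $A_n$-fields for all $n\ge3$. For odd $n$, the proof uses Theorem \ref{thm:sieve} only in degree at most $3$. For even $n$, it relies on the preprint \cite{Quartic} for at most one factor of $S$. Theorem \ref{thm:intro_main} does not depend on Theorem \ref{thm:sieve}.
\end{remark}

\begin{remark}
One might try to dispense with $H$. However, if $F$ is monic of odd degree $n$ and $F'=nR^2$, then $\disc(F-t)$ is $(-1)^{(n-1)/2}n$ times a square, so this works only when $n$ is a square. The poles at the roots of $H$ serve to correct this constant.
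\end{remark}

\begin{example}
For $n=5$, take $H=x^2+x+1$, $R=x^3+x^2+4x+3$ and
\[ F=x^5+x^4+19x^3+30x^2+21x-6. \]
Then $F'H-FH'=3R^2$ and $\Res(R,H)=9$. We have $\disc(F-tH)=81\,S(t)^2$, where
\[ S(t)=t^3-11t^2+976t+22047. \]
If $t\equiv-1\pmod9$, then $F-tH\equiv(x^3+4)H\pmod 9$ is $3$-maximal. If $S(t)$ is also squarefree, then the argument above gives maximality at all other primes. At $t=-1$ we obtain
\[ x^5+x^4+19x^3+31x^2+22x-5, \]
which is irreducible modulo $2$ and defines a monogenic $A_5$-field of discriminant $3^4\cdot21059^2$.
\end{example}

\section{Approximating covers}

In this section we prove Theorem \ref{thm:intro_main}, taking as input the $p$-adic covers constructed in Section \ref{sec:local}.

\subsection{Covers with square derivative}

We first record a standard form of Dedekind's criterion (cf.\ \cite{Uchida}).

\begin{lemma}\label{lem:maximal}
A monic $G\in\ZZ_p[x]$ is $p$-maximal if and only if $G\notin\mm^2$ for every maximal ideal $\mm\ni p$ of $\ZZ_p[x]$. In particular, $p$-maximality depends only on $G$ modulo $p^2$, admissibility is an open condition, and a product of $p$-maximal polynomials with coprime reductions is $p$-maximal.
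\end{lemma}

\begin{proof}
The polynomial $G$ is $p$-maximal precisely when $\ZZ_p[x]/(G)$ is regular. Each $\ZZ_p[x]_\mm$ is a regular local ring, and its quotient by a non-zero $G\in\mm$ is regular precisely when $G\notin\mm^2$.
\end{proof}

\begin{notation}
Let $K$ be a field of characteristic other than $2$ or $3$, and let $H\in K[x]$ be monic and separable of degree $k$. Define
\[ T_H\colon K[x]\to K[x]/(H),\qquad R\mapsto 2H'R'-H''R. \]
At a root $h$ of $H$, the constant term of the Laurent expansion of $R/H$ is $T_H(R)(h)/(2H'(h)^2)$. We write $K[x]_{\le d}$ for the polynomials of degree at most $d$. We call $H$ \textit{pure} if $k=3$ and $H$ has the form $(x-u)^3-v$.
\end{notation}

\begin{definition}
A \textit{datum} over a field of characteristic $0$ is a triple $(H,R,F)$ of monic polynomials of degrees $k$, $a+k$ and $n$, with $H$ separable, such that
\begin{equation}\label{eqn:datum}\tag{$\dagger$}
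T_H(R)=0\qquad\text{and}\qquad F'H-FH'=eR^2.
\end{equation}
It is \textit{triply branched} if $R$ is coprime to $H$ and the polynomial
\[ S(t)=\prod_{R(\rho)=0}\bigl(t-F(\rho)/H(\rho)\bigr), \]
with roots $\rho$ counted with multiplicity, is separable.
\end{definition}

An affine substitution in $x$, followed by rescaling each polynomial to be monic, takes data to data. The polynomial $F$ is essentially determined by the other two:

\begin{lemma}\label{lem:integrate}
Let $H,R$ be monic of degrees $k$ and $a+k$ over a field of characteristic $0$, with $H$ separable and $T_H(R)=0$. There is a unique datum $(H,R,F)$ in which the coefficient of $x^k$ in $F$ is zero, and the other data extending $(H,R)$ are the $(H,R,F-tH)$ with $t$ constant. Over $\QQ_p$, this $F$ depends continuously on $(H,R)$. If $p>n$ and $H,R\in\ZZ_p[x]$, then $F\in\ZZ_p[x]$.
\end{lemma}

\begin{proof}
At each root of $H$, the function $R/H$ has at most a simple pole and has no constant term, so its square has no residue. Hence $e(R/H)^2$ has a rational primitive, unique up to a constant. Its finite poles are simple and lie among the roots of $H$, and its leading term at infinity is $x^e$. It therefore has the form $F/H$ with $F$ monic of degree $n$. The normalised $F$ is the unique solution of a linear system whose coefficients are polynomials in those of $H$ and $R$, which gives continuity.

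For the last claim, suppose that $G=p^jF$ is integral with $j>0$ and $\bar G\ne0$. Then $\bar G/\bar H$ has derivative zero and degree less than $p$, so it is constant. This is impossible because $\bar G$ has no $x^k$ term.
\end{proof}

\begin{lemma}\label{lem:disc}
Let $(H,R,F)$ be a triply branched datum over $\QQ$. Then
\[ \disc(F-tH)=(-1)^ae^e\disc(H)\,S(t)^2. \]
If $\disc H\in D\cdot\QQ^{\times2}$, then $F-tH$ has Galois group $A_n$ over $\QQ(t)$.
\end{lemma}

\begin{proof}
Put $F_t=F-tH$. Multiplying the identity $F_t'H-F_tH'=eR^2$ over the roots of $F_t$, and then over the roots of $H$, gives
\begin{align*}
\Res(F_t,F_t')\Res(F_t,H)&=e^n\Res(F_t,R)^2,\\
(-1)^k\Res(H,F_t)\Res(H,H')&=e^k\Res(H,R)^2.
\end{align*}
In particular, $F$ and $H$ are coprime. We have $\Res(F_t,H)=\Res(H,F_t)$ because $nk$ is even, and $\Res(F_t,R)=\pm\Res(H,R)S(t)$. Dividing the two equations gives the formula, since $\binom n2+\binom k2+k\equiv a\pmod 2$.

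The geometric monodromy group of $F/H$ is transitive and is generated by the branch cycles at the finite branch points. These are $3$-cycles because $S$ is separable, so the group is $A_n$ by \cite[Lemma 4.4.4]{Serre}. Under the assumption on $\disc H$, the discriminant of $F_t$ is a square in $\QQ(t)$, so the arithmetic group is $A_n$ as well.
\end{proof}

Next, we prescribe all but $k+1$ of the roots of $R$.

\begin{definition}
For $\beta\in K^{a-1}$, put $R_\beta=\prod_i(x-\beta_i)$, with $R_\beta=1$ if $a=1$. We call $\beta$ \textit{regular} for $H$ if
\[ L_\beta\colon K[x]_{\le k}\to K[x]/(H),\qquad Q\mapsto T_H(R_\beta Q) \]
is surjective. Let $V_H$ be the variety of pairs $(\beta,Q)$ with $\beta$ regular, $Q$ monic of degree $k+1$ and $T_H(R_\beta Q)=0$. A datum over $K$ is \textit{split} if $R=R_\beta Q$ for some $(\beta,Q)\in V_H(K)$.
\end{definition}

Thus $V_H$ is a bundle of affine lines over the open set of regular $\beta$. Affine substitutions preserve split data.

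\begin{lemma}\label{lem:codim}
Suppose that $H$ is not pure. Then $T_H$ is surjective on $K[x]_{\le k}$, and the $\beta$ that are not regular form a closed subset of $\A^{a-1}_K$ that is empty or of codimension at least $2$.
\end{lemma}

\begin{proof}
We may assume that $K$ is algebraically closed. We first show that $Q\mapsto T_H(PQ)$ is surjective on $K[x]_{\le k}$ for every non-zero $P$ of degree at most $1$.

The map $T_H$ induces a surjection $K[x]/(H^2)\to K[x]/(H)$; let $\Lambda$ be its kernel. At each root $h$ of $H$, an element of $\Lambda$ is either zero or a unit modulo $(x-h)^2$. Consider the perfect pairing
\[ \langle A,B\rangle=\sum_{H(h)=0}\res_h\frac{AB}{H^2}\,dx \]
on $K[x]/(H^2)$. The space $\Lambda$ is isotropic of dimension $k$, so $\Lambda^\perp=\Lambda$. By the residue theorem and a dimension count, the orthogonal complement of $K[x]_{\le k}$ is $K[x]_{\le k-2}$.

If surjectivity fails, then some non-zero $A\in\Lambda$ is orthogonal to $P\cdot K[x]_{\le k}$. That is, $PA\equiv\ell\pmod{H^2}$ with $\deg\ell\le k-2$. We have $\ell\ne0$, because $A$ is a unit at some root of $H$ and $P$ has no double root. The polynomial $w=\ell'P-\ell P'$ is constant, and $w\equiv P^2A'\pmod H$. Using $T_H(A)=0$, we obtain
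\begin{equation}\label{eqn:relation}\tag{$\ddagger$}
2wH'\equiv H''\ell P\pmod H.
\end{equation}
Write $\ell P=u_2x^2+u_1x+u_0$, so that $w^2=u_1^2-4u_0u_2$. After a translation, we may assume that the roots of $H$ sum to zero.

If $k=2$, then $\ell$ is constant, so $u_2=0$ and $w=-u_1$. Now \eqref{eqn:relation} reads $-4u_1x=2u_1x+2u_0$, forcing $\ell P=0$. If $k=3$, write $H=x^3-mx-m'$, where $m\ne0$ because $H$ is not pure. Then \eqref{eqn:relation} gives
\[ w=u_1,\qquad u_0=-mu_2,\qquad mw=-3m'u_2. \]
The first equation implies $u_0u_2=0$, the second then gives $u_0=u_2=0$, and the third gives $u_1=0$. In both cases we have a contradiction.

Now allow $\beta\in(\Proj^1)^{a-1}$, where $\beta_i=\infty$ contributes the factor $1$ to $R_\beta$. The locus where $L_\beta$ is not surjective is closed. By the above, it misses $(\infty,\dots,\infty)$ and each coordinate line through this point. Every non-zero effective divisor on $(\Proj^1)^{a-1}$ meets one of these lines, so the locus contains no divisor.
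\end{proof}

\subsection{Main theorem}

Our goal is the following.

\begin{theorem}\label{thm:main}
There is a triply branched datum $(H,R,F)$ over $\QQ$, with coefficients in $\ZZ[1/n!]$, such that the irreducible factors of $S$ have degree at most $k+1$ and $F-tH$ has Galois group $A_n$ over $\QQ(t)$. Moreover, for each $p\le n$ there is $t\in\QQ_p$ such that $F-tH$ is admissible, and for each $p>n$ there is $t\in\ZZ_p$ such that $F-tH$ is separable modulo $p$.
\end{theorem}

For $k=2$ we shall take $H=x^2-D$. For $k=3$ we shall take a member of the family
\[ H_c=x^3-m(x+c),\qquad m=\frac{D+27c^2}{4},\qquad \disc H_c=m^2D. \]
Over a field $K$ of characteristic $0$, every non-pure $H$ with $\disc H\in D\cdot K^{\times2}$ takes one of these forms after an affine substitution. This is clear for $k=2$. A non-pure cubic can be translated to $x^3-m(x+c)$ with $m\ne0$, which has discriminant $m^2(4m-27c^2)$, and scaling $x$ multiplies $4m-27c^2$ by an arbitrary non-zero square.

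We first check that triple branching is generic for these $H$.

\begin{lemma}\label{lem:generic}
Let $H=x^2-D$ if $k=2$, and let $H=H_c$ with $c\in\QQ$ outside a suitable finite set if $k=3$. Then $V_H$ is smooth and geometrically irreducible, and the points giving triply branched data form a non-empty Zariski-open subset.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:codim}, $V_H$ is smooth and geometrically irreducible of dimension $a$, and the monic $R$ of degree $a+k$ with $T_H(R)=0$ form an affine space $E_H$ of dimension $a$. The map $V_H\to E_H$, $(\beta,Q)\mapsto R_\beta Q$, has finite fibres and so is dominant. Triple branching is an open condition, so it suffices to find one triply branched point of $E_H(\CC)$.

The product of the $a$ cycles $(1\,2\,3),(3\,4\,5),\dots,(e-2\ \,e-1\ \,e)$ is an $e$-cycle. Put $\sigma=(1\ \,e+1\ \,e+2)$. If $k=2$, append $\sigma,\sigma^{-1}$ to this list. If $k=3$, append $\sigma,\tau,(\sigma\tau)^{-1}$, where $\tau=(e+1\ \,1\ \,e+3)$. We obtain $a+k$ cycles of length $3$ which generate a transitive subgroup of $S_n$ and whose product is an $e$-cycle. By Riemann's existence theorem and the Riemann--Hurwitz formula, there is a rational function of degree $n$ with these branch cycles at distinct finite points, with one pole of order $e$ and with $k$ simple poles. Placing the multiple pole at infinity and rescaling, we may write it as $F/H_*$ with $F'H_*-FH_*'=eR^2$, where $R$ is coprime to $H_*$. As $(R/H_*)^2$ has no residues, $T_{H_*}(R)=0$. Thus $(H_*,R,F)$ is a triply branched datum. For $k=2$, an affine substitution finishes the proof.

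Let $k=3$, and suppose that $H_*$ is pure, say $H_*=x^3-1$. Then $T_{H_*}(R)=6x(xR'-R)$. This is non-zero for every monic quartic $R$, so $a\ge2$. Because $T_{H_*}$ is surjective on the span of $1,x^2,x^4$, any small perturbation of $H_*$ extends to a perturbation of the datum. We may therefore assume that $H_*$ is not pure, and then that $H_*=H_c$ for some $c\in\CC$. The spaces $E_{H_c}$ form an affine bundle over $\{c:m\ne0\}$. Its triply branched locus is open and non-empty, so it meets all but finitely many fibres.
\end{proof}

When $k=3$, the three finite poles collide modulo the primes dividing $m$. The next lemma shows that this causes no obstruction.

\begin{lemma}\label{lem:collision}
Let $k=3$, let $p>n$, and let $c\in\ZZ_p$ be such that $m\ne0$ and $p\mid m$. Then there is $(\beta,Q)\in V_{H_c}(\QQ_p)$, with coefficients in $\ZZ_p$, such that $F-tH_c$ is separable modulo $p$ for some $t\in\ZZ_p$. Here $F$ is given by Lemma \ref{lem:integrate} for $R=R_\beta Q$.
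\end{lemma}

\begin{proof}
Since $p\nmid D$, we have $p\nmid c$. Let $R=\sum r_ix^i\in\ZZ_p[x]$. Modulo $(H_c,m^2)$, we have $x^3=m(x+c)$, $x^4=m(x^2+cx)$, $x^5=mcx^2$ and $x^6=0$. Hence
\[ \tfrac12T_{H_c}(R)\equiv m(3cr_2-r_1)+\bigl(-3r_0+m(r_2+6cr_3)\bigr)x+3m(r_3+3cr_4)x^2\pmod{m^2}. \]
Dividing the outer coefficients by $m$, we see that $T_{H_c}(R)=0$ is equivalent to the vanishing of three $\ZZ_p$-linear forms whose reductions are
\[ r_0,\qquad r_1-3cr_2,\qquad r_3+3cr_4. \]

Evaluate these reductions on $Q\cdot\prod_{i=1}^{a-1}(1-z_ix)$, for $Q\in\FF_p[x]_{\le3}$. They are independent when $z=0$, so some $3\times3$ minor is a non-zero polynomial in $z$. It has degree at most $3<p-1$ in each variable, so it is non-zero at some $z\in(\FF_p^\times)^{a-1}$. Let $\beta_i\in\ZZ_p^\times$ lift $z_i^{-1}$. Then $\beta$ is regular. The solutions $Q\in\FF_p[x]_{\le4}$ of the reduced system form a plane, which is spanned by the reductions of the monic quartic solutions over $\ZZ_p$.

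This plane does not contain $x^4$, because $3cR_\beta(0)$ is a unit. It is therefore not the span of $x^3$ and $x^4$, and we may choose a monic quartic solution $Q$ over $\ZZ_p$ with $x^3\nmid\bar Q$. For $R=R_\beta Q$, the relations $r_0\equiv0$ and $r_1\equiv3cr_2$ then force $r_1\not\equiv0$. As $\bar H_c=x^3$, comparing coefficients of $x^2$ in \eqref{eqn:datum} gives $-3F(0)\equiv er_1^2\not\equiv0$. Thus $\bar F$ and $\bar H_c$ are coprime. A multiple root of $\bar F-t\bar H_c$ is a root of $\bar R$ and determines $t$, so at most $a+3<p$ values of $t\in\FF_p$ are excluded.
\end{proof}

The last ingredient is Ekedahl's sieve \cite{Ekedahl}, in the following form. Let $Z$ be a closed subscheme of $\A^r_{\ZZ[1/N]}$ whose generic fibre is empty or of codimension at least $2$. If $Z(\FF_p)\ne\FF_p^r$ for every $p\nmid N$, then a positive proportion of the points of $\ZZ^r$ reduce to a point outside $Z$ modulo every $p\nmid N$. Applying this after a translation and a rescaling, we see that the points of $\ZZ[1/N]^r$ with this property are dense in $\prod_{p\mid N}\QQ_p^r$.

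\begin{proof}[Proof of Theorem \ref{thm:main}]
We first choose $H$. For $p\le n$, call $H$ \textit{suitable at $p$} if it extends to a split datum $(H,R,F)$ over $\QQ_p$ with $F$ admissible. This is an open condition on $H$. Indeed, if $R=R_\beta Q$ with $\beta$ regular, then $\beta$ remains regular as $H$ is perturbed, so we may perturb $Q$ to preserve $T_H(R_\beta Q)=0$; we conclude by Lemmas \ref{lem:maximal} and \ref{lem:integrate}.

Apply Proposition \ref{prop:local} and make an affine substitution. If $k=2$, we find that $H=x^2-D$ is suitable at every $p\le n$, and we put $N=n!$. If $k=3$, we find that $H_c$ is suitable at $p$ for $c$ in a non-empty open subset of $\QQ_p$. Choose $c\in\ZZ[1/n!]$ lying in these sets for all $p\le n$ and avoiding the finite set of Lemma \ref{lem:generic}. Put $H=H_c$, and let $N$ be the product of $n!$ and the primes $p>n$ dividing $m$. In both cases, $\disc H\in D\cdot\QQ^{\times2}$, and $H$ is separable and not pure modulo each $p\nmid N$.

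Attach to each point $(\beta,Q)$ of $V_H$ the polynomial $R=R_\beta Q$ and the normalised $F$ of Lemma \ref{lem:integrate}. For $p\le n$, let $U_p\subset V_H(\QQ_p)$ be the set where $F-tH$ is admissible for some $t\in\QQ_p$. For $p>n$ dividing $N$, let $U_p$ be the set of points satisfying the conclusion of Lemma \ref{lem:collision}. These sets are open and non-empty. A non-empty $2$-adically open subset of a smooth irreducible variety is Zariski-dense, so by Lemma \ref{lem:generic} we may shrink $U_2$ until all its points are triply branched.

We next choose $\beta$. Let $Z\subset\A^{a-1}_{\ZZ[1/N]}$ be defined by the $k\times k$ minors of $L_\beta$. By Lemma \ref{lem:codim}, its generic fibre is empty or of codimension at least $2$, and for every $p\nmid N$ some minor is non-zero modulo $p$. This minor has degree at most $k<p$ in each variable, so $Z(\FF_p)\ne\FF_p^{a-1}$. The projection $V_H(\QQ_p)\to\QQ_p^{a-1}$ is open. Hence Ekedahl's sieve gives $\beta\in\ZZ[1/N]^{a-1}$ which lies in the image of $U_p$ for all $p\mid N$, and for which $L_\beta$ is surjective over $\ZZ[1/N]$. (If $a=1$, there is nothing to choose.)

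By this surjectivity, the monic solutions of degree $k+1$ to $T_H(R_\beta Q)=0$ are the polynomials $Q_0+sQ_1$, for fixed $Q_0,Q_1\in\ZZ[1/N][x]$ and a parameter $s$. By strong approximation, we may choose $s\in\ZZ[1/N]$ so that $(\beta,Q)\in U_p$ for all $p\mid N$.

The resulting datum is triply branched because of the condition at $2$. The polynomials $H$ and $R$ are integral at all $p>n$, and hence so is $F$ by Lemma \ref{lem:integrate}. The factorisation $R=R_\beta Q$ expresses $S$ as a product of linear polynomials and one polynomial of degree $k+1$. The Galois group is $A_n$ by Lemma \ref{lem:disc}. The local conditions hold at $p\mid N$ by construction. If $p\nmid N$, then $e^e\disc H$ is a unit at $p$, so Lemma \ref{lem:disc} shows that $S\in\ZZ_p[t]$. As $S$ is monic of degree $a+k<p$, it takes a unit value at some $t\in\ZZ_p$, and then $F-tH$ is separable modulo $p$.
\end{proof}

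\section{Covers over \texorpdfstring{$p$}{p}-adic fields}\label{sec:local}

It remains to construct the local data used above. We concentrate most of the finite ramification at $x=0$, which allows us to integrate $(R/H)^2$ in closed form.

\begin{notation}
Let $H$ be separable, with roots $h_1,\dots,h_k$. Let $M$ be the $k\times k$ matrix with $M_{ii}=0$ and $M_{il}=h_l/(h_i-h_l)$ for $i\ne l$. This is the Calogero--Moser type matrix which also appears in \cite{STZ}. It is the product of a skew-symmetric matrix and a diagonal one, so
\[ \chi_H(y):=\det(y+M)=y^{k-2}(y^2+\gamma_H),\qquad \gamma_H=\sum_{i<l}\frac{h_ih_l}{(h_i-h_l)^2}. \]
\end{notation}

\begin{lemma}\label{lem:explicit}
Let $H\in\QQ_p[x]$ be monic and separable of degree $k$. Let $j\in\{0,1\}$, put $b=a-j$, and suppose that $\chi_H(b)\ne0$. Let $\nu$ be the solution of
\begin{equation}\label{eqn:nu}
b\nu_i+\sum_{l\ne i}\frac{h_l\nu_l}{h_i-h_l}=-h_i^j\qquad(1\le i\le k).
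\end{equation}
Put $g=1$ if $j=0$, and $g=x^2+\frac{2e}{e-2}\sum_ih_i\nu_i$ if $j=1$. Then
\[ \frac RH=x^b\Bigl(x^j+\sum_i\frac{h_i\nu_i}{x-h_i}\Bigr),\qquad
\frac FH=x^{2b+1}\Bigl(g-e\sum_i\frac{h_i\nu_i^2}{x-h_i}\Bigr) \]
define a datum over $\QQ_p$, depending continuously on $H$. If $H(0)\ne0$, then it is split, with $\beta=0$.
\end{lemma}

\begin{proof}
The coefficients of $R$ and $F$ are symmetric in the $h_i$, so they are rational functions of the coefficients of $H$, regular where $\disc(H)\chi_H(b)\ne0$. By continuity, we may assume that $H(0)\ne0$.

The constant term of $R/H$ at $h_i$ is $h_i^b\bigl(h_i^j+((b+M)\nu)_i\bigr)$, which vanishes by \eqref{eqn:nu}. Thus $T_H(R)=0$. The same calculation, without the term $x^j$ and with $\nu$ arbitrary, shows that $T_H$ is bijective on $x^b\QQ_p[x]_{\le k-1}$. This space lies in $x^{a-1}\QQ_p[x]_{\le k}$, so $\beta=0$ is regular. Clearly $x^{a-1}\mid R$.

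Now consider $(F/H)'-e(R/H)^2$. At $h_i$, both terms have zero residue and have $(x-h_i)^{-2}$-coefficient $eh_i^{2b+2}\nu_i^2$. The difference is therefore a polynomial, and it is divisible by $x^{2b}$. By the choice of $g$, it is $O(x^{2b-1})$ at infinity, so it is zero.
\end{proof}

For $p\nmid e$, we shall find a $p$-maximal fibre by counting.

\begin{lemma}\label{lem:count}
Suppose that $p\nmid e$, and let $(H,R,F)$ be a datum with coefficients in $\ZZ_p$ and with $\bar H$ separable. Give a monic irreducible factor of $\bar R$ weight $p$ if it divides $\bar H$, and weight $1$ otherwise. If the distinct factors have total weight less than $p^2$, then $F-tH$ is $p$-maximal for some $t\in\ZZ_p$.
\end{lemma}

\begin{proof}
If $F-tH\in\mm^2$ for a maximal ideal $\mm\ni p$, then $R\in\mm$ by \eqref{eqn:datum}, so $\mm$ corresponds to an irreducible factor of $\bar R$. If also $F-t'H\in\mm^2$, then $(t-t')H\in\mm^2$. This gives $t\equiv t'\pmod{p^2}$ if $H\notin\mm$. It gives $t\equiv t'\pmod p$ in any case, because $H\notin\mm^2$. The number of classes modulo $p^2$ excluded by $\mm$ is thus at most its weight, and we conclude by Lemma \ref{lem:maximal}.
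\end{proof}

\begin{proposition}\label{prop:local}
For every prime $p$, there is a split datum $(H,R,F)$ over $\QQ_p$, with $\beta=0$, such that $H$ is not pure, $\disc H\in D\cdot\QQ_p^{\times2}$ and $F$ is $p$-maximal.
\end{proposition}

\begin{proof}
First suppose that $(n,p)=(6,2)$, so that $a=1$ and $D=-3$. Take
\begin{gather*}
H=x^3-2x-2,\qquad R=x^4-3x^3-x^2+7x-6,\\
F=\bigl((x-3)^3+6x\bigr)H+111x^2-123x-135.
\end{gather*}
A direct calculation gives \eqref{eqn:datum}, and $\disc H=-76\in-3\cdot\QQ_2^{\times2}$. The datum is split by Lemma \ref{lem:codim}. Since $\bar F$ is coprime to $\bar R=x(x+1)^3$, it is separable, and $F$ is $2$-maximal.

In all other cases we use Lemma \ref{lem:explicit}. It suffices to find $H$ and $j$, with $\disc H\in D\cdot\QQ_p^{\times2}$ and $\chi_H(b)\ne0$, such that some $F-tH$ is $p$-maximal. Indeed, these conditions are open, so we may then perturb $H$ to be non-pure with $H(0)\ne0$, and replace $F$ by $F-tH$.

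\medskip\noindent
\textit{Case 1: $k=3$, $p\in\{2,3\}$ and $D\in\QQ_p^{\times2}$.}
Take $H=x^3+x^2-2x-1$, which has discriminant $49$ and is irreducible modulo $p$. For a cubic $x^3+c_1x^2+c_2x+c_3$, one has $1+4\gamma_H=(c_1c_2-9c_3)^2/\disc H$. Here this gives $\gamma_H=0$, so $\chi_H(b)=b^3$. Take $j=0$ if $p\nmid a$. Take $j=1$ if $p\mid a$, noting that then $p\nmid e-2$. In both cases the $\nu_i$ are integral and $R,F\in\ZZ_p[x]$.

If $p\mid e$, then $p=3$ and $j=0$. Also $9\mid e$, because $3\nmid D$. Hence $F-3H\equiv(x^e-3)H\pmod9$, which is $3$-maximal.

Suppose that $p\nmid e$. Since $R(h_i)=h_i^{b+1}\nu_iH'(h_i)$, the divisibility $\bar H\mid\bar R$ would force every $\nu_i$ to vanish modulo $p$, contradicting \eqref{eqn:nu}. Thus all weights are $1$. Now $R$ is a power of $x$ times a polynomial of degree at most $4$. Hence $\bar R$ has at most five distinct irreducible factors. If $p=2$ it has at most three, as there is only one irreducible quadratic over $\FF_2$. Lemma \ref{lem:count} applies.

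\medskip
In the remaining cases we choose $s\in\ZZ_p$, with $s=1$ if $p=2$, and put
\[ q=\frac{s^2-D}4\in\ZZ_p,\qquad J=x^2-sx+q,\qquad H=x^{k-2}J,\qquad \Delta=b^2D+q. \]
We shall arrange that $\Delta$ is a unit and, if $k=3$, that $q$ is a unit and $b\ne0$. Then $\disc H\in D\cdot\QQ_p^{\times2}$ and $\chi_H(b)=b^{k-2}\Delta/D\ne0$. Let $h_1,h_2$ be the roots of $J$. If $k=3$, the root $h_3=0$ contributes nothing to the first two equations of \eqref{eqn:nu}, nor to the formulae for $R/H$ and $F/H$. So $\nu_1,\nu_2$ solve a system of determinant $\Delta/D$, and $R$ is a power of $x$ times a polynomial of degree $2+j$. If $p\nmid e$, then $\bar H$ is separable and $\nu_1,\nu_2$ are integral.

\medskip\noindent
\textit{Case 2: $p\mid e$.}
Take $j=0$, so that $4\Delta=s^2+e(e-2)D\equiv s^2\pmod p$. Choose $s$ to be a unit, with $s^2\not\equiv D\pmod p$ if $k=3$. This is possible because we are not in Case 1. With $d=h_1-h_2$, so that $d^2=D$, we find
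\[ \nu_1=d(h_2-ad)/\Delta,\qquad \nu_2=-d(h_1+ad)/\Delta. \]
Hence $F\equiv x^eH\pmod{eD}$. As $|eD|$ is a square, $F-tH\equiv(x^e-t)H\pmod{p^2}$ for all $t\in\ZZ_p$.

The polynomial $H$ is $p$-maximal, because $D$ is squarefree and $q$ is a unit if $k=3$. Its reduction has at most two irreducible factors other than $x$. If $p=3$ it has at most one, since $s\not\equiv0$. We may therefore choose a unit $t$ with $x^e-t$ coprime to $H$ modulo $p$, and adjust $t$ by a multiple of $p$ so that $t^p\not\equiv t\pmod{p^2}$. A maximal ideal $\mm$ containing $p$ and $x^e-t$ contains $x^{e/p}-t$, so $x^e-t\equiv t^p-t\not\equiv0\pmod{\mm^2}$. By Lemma \ref{lem:maximal}, $x^e-t$ is $p$-maximal, and so is $F-tH$.

\medskip\noindent
\textit{Case 3: $p$ is odd and $p\nmid e$.}
Take $j=0$. If $p\ge5$, the conditions that $\Delta$ and $q$ be units exclude at most four residues of $s$, so they can be met. If $p=3$, choose $s$ with $\Delta$ a unit. If moreover $k=3$, then $D\equiv-1\pmod3$ because we are not in Case 1, so $\bar J$ is irreducible and $q$ is a unit. In all cases $R,F\in\ZZ_p[x]$, and $\bar R$ has at most three distinct irreducible factors. For $p\ge5$, their total weight is at most $3p<p^2$. For $p=3$, the polynomial $\bar H$ has at most two irreducible factors, so the total weight is at most $7$. Lemma \ref{lem:count} applies.

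\medskip\noindent
\textit{Case 4: $p=2$.}
Choose $j$ so that $\Delta\equiv b+q$ is odd. If $k=3$, then $D\equiv5\pmod8$ because we are not in Case 1, so $q$ is odd; also $b\ne0$ because $n\ne6$. As $e-2$ is odd, $R,F\in\ZZ_2[x]$.

The reduction $\bar J$ is $x(x+1)$ or $x^2+x+1$, so $\bar H$ has exactly one irreducible factor $\pi\ne x$. If $\pi\mid\bar R$, then $\nu_i\equiv0\pmod 2$ whenever $h_i$ is a unit, and so $h_l\nu_l\equiv0$ for all $l$. This contradicts \eqref{eqn:nu} for an index $i$ with $h_i$ a unit. Thus $\bar R$ is not divisible by both $x+1$ and $x^2+x+1$. Since it is a power of $x$ times a polynomial of degree at most $3$, it has at most one irreducible factor other than $x$, and that factor has weight $1$. The total weight is at most $3$, and Lemma \ref{lem:count} completes the proof.
\end{proof}

\end{document}
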